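\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Extreme Derangement Characters beyond the Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Gnedin and Kerov defined derangement characters
$\tau_0,\ldots,\tau_n$ of $GL(n,q)$ by an elimination algorithm and proved
that $\tau_k$ is extreme for $k\le n/2$. We determine the output of the
algorithm and prove that it is extreme for all
$k\le\max(5n/6,\,n-2n^{2/3})$. We also prove their unipotent conjecture, and
show that the total number of extreme derangement characters lies between
$e^{cn}$ and $e^{Cn\log^2n}$.

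\vskip1cm
{\bf 1 Introduction.}
For $g\in GL(n,q)$ let $r(g)$ be the dimension of the fixed space of $g$.
The real functions of $r(g)$ form an $(n+1)$-dimensional space $D_n$. Its
positive definite elements are the {\it derangement characters}. They form
a polyhedral cone $D_n^+$, and a character is {\it extreme} if it spans an
extreme ray. The permutation characters
$$\psi_k(g)=\prod_{i=0}^{k-1}\bigl(q^{r(g)}-q^i\bigr),\qquad 0\le k\le n,$$
are a basis of $D_n$.

The cone was introduced by Gnedin and Kerov \cite{GK} as a finite
counterpart of the Thoma--Skudlarek description of the characters of
$GL(\infty,q)$ \cite{Sk}. Its analogue for the symmetric group is always
simplicial \cite{GGK}, whereas $D_7^+$ is not. To find extreme characters,
Gnedin and Kerov proposed the following {\it elimination algorithm}. Put
$\tau_0=\psi_0$. To obtain $\tau_k$, subtract from $\psi_k$, in turn, the
largest multiples of $\tau_0,\tau_1,\ldots,\tau_{k-1}$ which leave the
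difference in $D_n^+$. They proved that $\tau_k$ is extreme in the stable
range $k\le n/2$ (\cite{GK}, Theorem 20), and found by computer that all
$\tau_k$ are extreme when $n\le22$. We know of no later extension of this
range.

Our main result, Theorem \ref{main} in Section 7, is that $\tau_k$ is
extreme whenever
$$k\le\max\bigl(5n/6,\ n-2n^{2/3}\bigr).$$
In this range the minimizations in the algorithm are replaced by an
explicit triangular linear system. The last $2n^{2/3}$ values of $k$ remain
open. In Section 8 we show that the $\tau_k$ are nevertheless a very small
part of the picture: the number of extreme rays of $D_n^+$ is at least
exponential in $n$, and is $\exp(n^{1+o(1)})$.

The method is to identify $D_n$ with the dual of a space of rational
functions. This is done in Section 2, where it gives a short proof of the
unipotent conjecture of \cite{GK}. Sections 3 and 4 develop convex
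relations between these functions. Section 5 introduces the pivots of the
algorithm, and Section 6 proves that the dual system consists of
characters. Throughout, $q$ is an arbitrary prime power, $t=1/q$, and
$[a,b]$ denotes an interval of integers.

\vskip0.5cm
{\bf 2 Characters as functionals on rational functions.}
We use the following facts from \cite{GK}, Sections 4, 5 and 7. To the
Young diagrams $\lambda$ with $|\lambda|\le n$ correspond pairwise disjoint
characters $[\lambda]_n$, which are the unipotent characters when
$|\lambda|=n$. Every $f\in D_n$ has an expansion
$f=\sum f\langle\lambda\rangle[\lambda]_n$, and $f\in D_n^+$ if and only if
all $f\langle\lambda\rangle\ge0$. Put $(k)!=\prod_{i=1}^k(q^i-1)$ and
$$d(\lambda)=q^{\sum(i-1)\lambda_i}\Big/\prod_{\square\in\lambda}
\bigl(q^{h(\square)}-1\bigr),$$
where $h$ is the hook length. Theorem 7 of \cite{GK}, combined with the
$q$-hook formula, reads
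\begin{equation}\label{GK7}
\psi_{n-j}\langle\lambda\rangle=\frac{(n-j)!}{(n-|\lambda|)!}\,d_j(\lambda),
\qquad d_j(\lambda)=\sum_\mu d(\mu),
\end{equation}
where $\lambda/\mu$ runs over horizontal strips with $j$ boxes. In
particular $\psi_n\langle\lambda\rangle>0$.

For a finite set $Y$ of integers let $P_Y(u)=\prod_{y\in Y}(u-q^y)$, and
let $E_s=P_{[1-s,0]}$. If $\lambda$ has at most $s$ rows and at most $m$
columns, put $Y_s(\lambda)=\{\lambda_i-i+1:1\le i\le s\}$ and
\begin{equation}\label{R}
R_\lambda=\frac{E_s}{P_{Y_s(\lambda)}}
=\prod_{i=1}^m\frac{u-q^{\,i-\lambda_i'}}{u-q^i}.
\end{equation}
Both expressions equal the product of $(u-q^c)/(u-q^{c+1})$ over the
contents $c$ of the boxes. Thus $R_\lambda(\infty)=1$ and
$R_\lambda(0)=t^{|\lambda|}$. Let $\cR_m$ be the space of functions
$Q/P_{[1,m]}$ with $\deg Q\le m$. The {\it level} of $F\in\cR_n$ is the
least $m$ with $F\in\cR_m$. The level of $R_\lambda$ is $\lambda_1$.

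\begin{proposition}\label{dual}
The space $D_n$ can be identified with the dual of $\cR_n$ in such a way
that $f\langle\lambda\rangle=\psi_n\langle\lambda\rangle\,f(R_\lambda)$ for
$|\lambda|\le n$. For $j\ge1$, the value $\psi_{n-j}(F)$ is a fixed
positive multiple of the sum of the finite residues of $FP_{[1,j-1]}$.
\end{proposition}
{\it Proof.} Up to the sign $(-1)^{|\lambda|}$, the number $d(\lambda)$ is
the principal specialization of the Schur function $s_\lambda$
(\cite{Mac}, I.3, Example 2). So $s_\lambda\mapsto d(\lambda)$ is a ring
homomorphism, and it sends $s_{\lambda/(j)}$ to $d_j(\lambda)$. For
$N\ge\lambda_1'$, expanding the dual Jacobi--Trudi determinant along its
first row gives
$$s_{\lambda+(1^N)}=\sum_j(-1)^js_{(1^{N+j})}\,s_{\lambda/(j)}.$$
With $u=q^{-N}$, the definition of $d$ gives
$$d(\lambda+(1^N))=d(\lambda)\,d(1^N)\,R_\lambda(u),\qquad
d(1^{N+j})=(-1)^jq^{\binom j2}d(1^N)/P_{[1,j]}(u).$$
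Hence, for infinitely many $u$ and therefore identically,
\begin{equation}\label{gen}
R_\lambda=\sum_{j=0}^n q^{\binom j2}\,\frac{d_j(\lambda)}{d(\lambda)}\,
\frac1{P_{[1,j]}}.
\end{equation}
By (\ref{GK7}), we may identify $\psi_{n-j}$ with a positive multiple of
the $j$th coordinate in the basis $\{1/P_{[1,j]}\}$ of $\cR_n$. For
$j\ge1$ this coordinate of $F$ is the sum of the residues of
$FP_{[1,j-1]}$. $\Box$

\medskip
Formula (\ref{gen}) is a $q$-analogue of the generating series of Okounkov
and Olshanski for one-row shifted Schur functions (\cite{OO}, Theorem
12.1). It settles the unipotent conjecture of \cite{GK}, Section 7.

\begin{theorem}\label{uni}
If $|\mu|\le n$, then $R_\mu$ is a convex combination of $R_\emptyset=1$
and functions $R_\lambda$ with $|\lambda|=n$, $\lambda_1\le\mu_1$. Hence
$f\in D_n$ is a character if and only if $f\langle\emptyset\rangle\ge0$ and
$f\langle\lambda\rangle\ge0$ for all $\lambda$ with $n$ boxes.
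\end{theorem}
{\it Proof.} Let $0<|\mu|<n$ and $m=\mu_1$. Through the exponents
$i-\lambda_i'$ in (\ref{R}), diagrams with at most $m$ columns correspond
to $m$-subsets of $(-\infty,m]$. The subset for $\mu$ omits $m$. Replacing
its least element $z$ by $z-n+|\mu|$ gives a diagram $\lambda$ with $n$
boxes. Replacing $z$ by $m$ gives a diagram $\nu$ with $|\nu|<|\mu|$. As
(\ref{R}) is affine in $q^z$, the function $R_\mu$ lies between $R_\lambda$
and $R_\nu$. Now use induction on $|\mu|$. $\Box$

\vskip0.5cm
{\bf 3 Exchange of zeros.}
Call a function {\it unipotent} if it equals $R_\lambda$ with
$|\lambda|=n$. We embed these functions in a larger family. For
$Y\subset[1-s,n]$ with $|Y|=s+1$ put
$$S_Y=\frac{E_s\cdot(u-q^{z(Y)})}{P_Y},\qquad
z(Y)=\sum_{y\in Y}y+\binom s2-n .$$
Then $S_Y(\infty)=1$ and $S_Y(0)=t^n$. The function $S_Y$ is unipotent if
$z(Y)\in Y$. It is also unipotent if $z(Y)\le-s$: take $\mu$ with
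$Y_{s+1}(\mu)=Y$ and lengthen its first column by $-s-z(Y)$ boxes.

For $1-s\le y\le m-s$ write
$$X_s(m,y)=S_{[m-s+1,m]\cup\{y\}}
=R_{(m^s)}\,\frac{u-q^{\,y-n+sm}}{u-q^y},
\qquad \beta_s(m)=n-s(m+1).$$
Thus $X_s(m,y)$ is unipotent when $y\le\beta_s(m)$. Define $s_m$ by
$s_mm<n\le(s_m+1)m$. With $s=s_m$, the {\it almost rectangular} diagram
$(m^s,n-sm)$ has the function
$$B_m=X_s(m,\beta_s(m)).$$

Let $m=\max Y$, and suppose that $y\in Y$, $z(Y)<y<m$ and $y+1\notin Y$.
Obtain $Y'$ from $Y$ by replacing $y$ with $y+1$, and $Y''$ by replacing
$m$ with $y+1$. Then
\begin{equation}\label{step}
S_Y=\alpha S_{Y'}+(1-\alpha)S_{Y''}\quad\mbox{with }0<\alpha<1 .
\end{equation}
Indeed, after multiplication by $P_{Y\cup\{y+1\}}/E_s$ the three functions
become monic quadratics. With $z=z(Y)$, the exponents of their roots are
$\{z,y+1\}$, $\{z+1,y\}$ and $\{z+y+1-m,m\}$. The products of the roots
agree, and the first sum of roots is strictly between the other two.
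Relation (\ref{step}) is a variant of the knot insertion formula of
Popoviciu and Boehm (see \cite{dB}). The idea of moving two roots at a time
is also classical, see e.g. \cite{Hoe}.

Given a set $\cT\subset\cR_n$, a {\it $\cT$-expansion} of $F$ is a
representation of $F$ as a convex combination of unipotent functions and
members of $\cT$, none of level higher than that of $F$. It is {\it proper}
if a function of lower level enters with positive weight. For
$1-s\le\eta\le\infty$ let
$$\cT(s,\eta)=\{X_s(m,y):\ 1\le m\le n,\
y=\min(\eta,m-s)<\beta_{s-1}(m)\}.$$
The last inequality says that the exponent $y-n+sm$ of the free zero is at
most $m-s$.

\begin{lemma}\label{exp}
Let $s\ge3$ and $\cT=\cT(s,\eta)$.
\begin{itemize}
\item[\rm(i)] If $|Y|=s+1$ and $z(Y)\le\min Y\le\eta$, then $S_Y$ has a
$\cT$-expansion.
\item[\rm(ii)] If $\lambda\vdash n$ has $s+1$ rows,
$\lambda_{s+1}-s\le\eta$ and $R_\lambda\notin\cT$, then $R_\lambda$ has a
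proper $\cT$-expansion.
\item[\rm(iii)] If $\lambda\vdash n$ has $s$ rows and is not almost
rectangular, then $R_\lambda$ has a proper $\cT$-expansion.
\end{itemize}
\end{lemma}
{\it Proof.} Call $Y$ admissible if either $z(Y)<\min Y\le\eta$, or
$\min Y=\eta$ and $z(Y)<\min(Y\setminus\{\eta\})$. For admissible $Y$ let
$y$ be the largest element below $\max Y$ with $y+1\notin Y$. If there is
no such element, or if $y=\min Y=\eta$, then $S_Y\in\cT$. Otherwise
$z(Y)<y$ and (\ref{step}) applies. The set $Y''$ is admissible and has a
smaller maximum. The set $Y'$ has the same maximum and a larger sum. Since
$z(Y')=z(Y)+1$, either $Y'$ is admissible or $z(Y')\in Y'$. So the
procedure terminates in a $\cT$-expansion, which is proper unless
$S_Y\in\cT$. This proves (i). It also proves (ii), on taking
$Y=Y_{s+1}(\lambda)$, for which $z(Y)=-s$.

For (iii) let $Z=Y_s(\lambda)$, $z=\min(\eta,\min Z-1)$ and $Y=Z\cup\{z\}$.
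Then $z(Y)=z$ and $S_Y=R_\lambda$. As $\lambda_1>\lambda_{s-1}$, the
element $y$ chosen above exceeds $\min Z$, and (\ref{step}) applies. The
set $Y''$ is admissible. Either $z(Y')=\min Z\in Y'$, or $z=\eta$ and $Y'$
is admissible. $\Box$

\medskip
For $I\subset[1-s,n]$ with $|I|>s$, let $\cV_s(I)$ be the space of
functions $F=E_sQ/P_I$, with $Q$ a polynomial, which are finite at infinity
and satisfy $F(0)=t^nF(\infty)$. Its dimension is $|I|-s$. It contains
$S_Y$ for all $(s+1)$-subsets $Y$ of $I$.

\vskip0.5cm
{\bf 4 Functions $W_Z$.}
Lemma \ref{exp}(ii) does not cover diagrams with a long last row. For these
we use averages of two functions $S_Y$. In this section fix $\ell\ge3$,
$L=\ell+1$ and a pair $(M,\eta)$ with $s_M=\ell$ and
$\beta_\ell(M)\le\eta\le M-L$. Put $x_0=q^\eta$ and $x_1=q^{-\ell}<x_0$.
For a probability measure $\Lambda$ on $\{x_0,x_1\}$ and an $\ell$-subset
$U$ of $[\eta+1,n]$ let
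$$H(U)=\int(1-xt^{\zeta})\prod_{y\in U}(1-xt^y)\,d\Lambda(x),\qquad
\zeta=n-\binom L2-\sum_{y\in U}y .$$
For $U=[m-\ell+1,m]$ we have $\zeta=\beta_\ell(m)$, and $H(U)$ has the sign
of
\begin{equation}\label{H}
\Lambda(x_0)\bigl(1-x_0t^{\beta_\ell(m)}\bigr)
\prod_{y=m-\ell+1}^m\frac{1-x_0t^y}{1-x_1t^y}
+\Lambda(x_1)\bigl(1-x_1t^{\beta_\ell(m)}\bigr).
\end{equation}
At $m=M$ the coefficient of $\Lambda(x_0)$ is nonpositive and that of
$\Lambda(x_1)$ is positive. We fix $\Lambda$ by requiring that (\ref{H})
vanish at $m=M$. Both terms of (\ref{H}) are nonincreasing for $m\ge M$, so
\begin{equation}\label{Hneg}
H([m-\ell+1,m])\le0\qquad(m\ge M).
\end{equation}

For an $L$-subset $Z$ of $[\eta+1,n]$ let
$b(Z)=n-\binom L2-\sum_{y\in Z}y$. Let $\kappa_Z$ be the probability
measure proportional to $\prod_{y\in Z}(1-xt^y)\,d\Lambda(x)$, and put
$$\Phi_Z(u)=\int\frac{u-xt^{b(Z)}}{u-x}\,d\kappa_Z(x),\qquad
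W_Z=\frac{E_L}{P_Z}\,\Phi_Z .$$
Thus
$W_Z=\kappa_Z(x_0)S_{Z\cup\{\eta\}}+\kappa_Z(x_1)S_{Z\cup\{-\ell\}}$. Two
properties follow directly from the definitions:
\begin{itemize}
\item for $y\in Z$, the number $\Phi_Z(q^y)$ has the sign of
$H(Z\setminus\{y\})$;
\item on the half-line $u>x_0$, the function $\Phi_Z$ is positive if
$b(Z)\ge0$ and increasing if $b(Z)<0$.
\end{itemize}
Write $W_m=W_{[m-\ell,m]}$ for $m\ge\eta+L$. For $m=M$ the function
$\Phi_Z$ vanishes at $q^{M-\ell}$, and its other zero is determined by
$W_M(0)=t^n$. Hence
\begin{equation}\label{WM}
W_M=X_\ell(M,\eta).
\end{equation}
If $\eta=\beta_\ell(M)$, then $\Lambda(x_1)=0$ and $W_m=X_L(m,\eta)$.

For $I\subset[\eta+1,n]$ with $|I|>L$, let $\cW(I)$ be the space of
functions
$$F=\frac{E_LQ}{(u-x_0)(u-x_1)P_I},\qquad\deg Q\le|I|-L+2,$$
such that $F(0)=t^nF(\infty)$ and the pair of residues of $F/E_L$ at
$x_0,x_1$ is a multiple of $(x_0\Lambda(x_0),x_1\Lambda(x_1))$. These are
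two independent conditions, so $\dim\cW(I)=|I|-L+1$. The space contains
$\cV_L(I)$. By the choice of $\kappa_Z$, it also contains $W_Z$ for all
$Z\subset I$.

\begin{lemma}\label{mix}
Let $\cT=\cT(\ell,\eta)\cup\{W_m:\eta+L\le m<M\}$. If $\lambda\vdash n$ has
$L$ rows, is not a rectangle, and $\lambda_L-\ell>\eta$, then $R_\lambda$
has a proper $\cT$-expansion.
\end{lemma}
{\it Proof.} Call $Z$ admissible if $\Phi_Z(q^{\max Z})>0$ and
$b(Z)+\min Z\ge-\ell$. Then $W_Z$ has level $m=\max Z$. We show that it has
a $\cT$-expansion.

Suppose first that $\Phi_Z(q^{\min Z})\le0$. Let
$Q=(u-x_0)(u-x_1)\Phi_Z$. For $y\in Z$ let $Q_y$ be the monic quadratic
with $Q_y(0)=Q(0)$ and $Q_y(q^y)=0$. Then $Q-Q_y=c_yu$, where $c_y$ has the
sign of $\Phi_Z(q^y)$. So $Q$ is a convex combination of $Q_{\min Z}$ and
$Q_m$. Accordingly $W_Z$ is a convex combination of the functions $S_Y$
with $Y=(Z\setminus\{y\})\cup\{\eta\}$, $y\in\{\min Z,m\}$. Here
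$z(Y)=\eta-\ell-b(Z)-y\le\eta$, so Lemma \ref{exp}(i) applies.

Now let $\Phi_Z(q^{\min Z})>0$. Then $\Phi_Z(q^y)>0$ for all $y\in Z$. Also
$q^{\min Z}>x_1t^{b(Z)}$, that is, $b(Z)+\min Z>-\ell$. If $Z$ is an
interval, then $m<M$ by (\ref{Hneg}), and $W_Z\in\cT$. Otherwise choose
$y\in Z$ with $y<m$ and $y+1\notin Z$, and put
$$U=Z\setminus\{y,m\},\qquad Z'=U\cup\{y+1,m\},\qquad Z''=U\cup\{y,y+1\}.$$
As a function of $v$, $H(U\cup\{v\})$ has the form
$c-c'(t^v+t^{\sigma-v})$ with $c'>0$, so it is concave. It is positive at
$v=y$ and $v=m$, hence at $v=y+1$. Therefore $\Phi_{Z'}(q^m)>0$ and
$\Phi_{Z''}(q^y)>0$. Since $b(Z')=b(Z)-1$ and $b(Z'')>b(Z)$, both sets are
admissible. The functions $W_{Z'}$ and $W_{Z''}$ have different levels, so
they span the two-dimensional space $\cW(Z\cup\{y+1\})$. Thus
$W_Z=\alpha W_{Z'}+(1-\alpha)W_{Z''}$, or
$$(u-q^{y+1})\Phi_Z=\alpha(u-q^y)\Phi_{Z'}+(1-\alpha)(u-q^m)\Phi_{Z''}.$$
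Putting $u=q^m$ and $u=q^y$ gives $0<\alpha<1$. The procedure terminates as
in Lemma \ref{exp}.

For $Z=Y_L(\lambda)$ we have $b(Z)=0$, $\Phi_Z=1$ and $W_Z=R_\lambda$. This
set is admissible and is not an interval, so the expansion is proper.
$\Box$

\vskip0.5cm
{\bf 5 Pivots $\Xi_m$.}
Put $j_0=\lceil\min(n/6,\,2n^{2/3})\rceil$. We shall use the implication
\begin{equation}\label{reg}
s\ge6,\quad sj_0<n\qquad\Longrightarrow\qquad j_0>8s^2 .
\end{equation}
Indeed, in this case $j_0<n/6$, so $j_0^3\ge8n^2>8s^2j_0^2$.

From now on $\ell\ge3$ is odd and $L=\ell+1$. Let $\theta_\ell(m)$ be the
largest integer which is at most $m-\ell$ and is congruent to $n$ modulo
$\ell-1$. Put
$$\eta_\ell(m)=\max(\theta_\ell(m),\beta_\ell(m)),\qquad
m_L=\lceil n/L\rceil,$$
$$m_L^*=\begin{cases}m_L+1&\mbox{if }\theta_\ell(m_L+1)<\beta_\ell(m_L),\\
m_L&\mbox{otherwise,}\end{cases}\qquad a_L=\eta_\ell(m_L^*)+L .$$
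Since $\theta_\ell(m)\ge m-2\ell+2$ and $\beta_\ell(m)=m-\ell-(Lm-n)$, we
have the following facts.
\begin{itemize}
\item $\eta_\ell(m)=\theta_\ell(m)$ for $m>m_L$, and $\eta_\ell$ is
nondecreasing for $m\ge m_L^*$. If $m_L<m_L^*$, then
$\eta_\ell(m_L)=\beta_\ell(m_L)$.
\item $a_L\ge n/L-\ell+3$. Also $m_4^*=m_4$.
\item If $L\ge6$ and $Lj_0<n$, then $n>8L^3$ by (\ref{reg}). Hence
$s_m=\ell$ for $m\in\{m_L,m_L^*\}$, and $s_m=L$ for $a_L-1\le m<n/L$.
\end{itemize}

For each $m\in[j_0,n]$ we define the {\it pivot} $\Xi_m$. There are three
types of levels.
\begin{itemize}
\item[(a)] If $s_m=\ell\ge3$ is odd, then $\Xi_m=X_\ell(m,\eta_\ell(m))$.
\item[(b)] Suppose $s_m=L\ge6$ is even and $m\ge a_L$. Let $M$ be the least
integer with $\beta_\ell(M)\le m-L$. Then $M\in\{m_L,m_L^*\}$ and
$\eta_\ell(M)\le m-L$. We say that $m$ is {\it attached} to $M$, and let
$\Xi_m$ be the function $W_m$ built from the pair $(M,\eta_\ell(M))$.
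\item[(c)] In all other cases $\Xi_m=B_m$.
\end{itemize}
Each $\Xi_m$ is a convex combination of functions $X_s(m,y)$ with $s=s_m$.
So it has level $m$ and a positive residue at $q^m$. In particular the
pivots are linearly independent. If $m$ divides $n$, then $\Xi_m=B_m$.

\begin{lemma}\label{span}
\begin{itemize}
\item[\rm(i)] Let $m\ge m_L^*$ be of type {\rm(a)}, let
$\eta=\eta_\ell(m)$, and let $M$ be the largest integer with
$\beta_{\ell-1}(M)\ge\eta$. Then $\Xi_m,\ldots,\Xi_M$ is a basis of
$\cV_\ell(\{\eta\}\cup[m-\ell+1,M])$.
\item[\rm(ii)] Let $m$ be of type {\rm(b)}, attached to $M$. Then
$\Xi_m,\ldots,\Xi_M$ is a basis of $\cW([m-\ell,M])$.
\end{itemize}
\end{lemma}
{\it Proof.} In both cases $M\ge m$ and the space has dimension $M-m+1$. So
it is enough to show that it contains $\Xi_i$ for $m\le i\le M$.

(i) The set $\{\eta\}\cup[m-\ell+1,M]$ contains every integer of $[\eta,M]$
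which is congruent to $n$ modulo $\ell-1$. For $m<i<n/\ell$ the number
$\eta_\ell(i)=\theta_\ell(i)$ is such an integer. For $n/\ell\le i\le M$ so
is $\beta_{\ell-1}(i)$. From $\eta\ge1-\ell$ we get $M\le n/(\ell-1)$, so
for these $i$
$$B_i=E_\ell/P_{[i-\ell+2,i]\cup\{\beta_{\ell-1}(i)\}}.$$
It remains to see that such an $i$ is not of type (b). This could happen
only for $\ell\ge7$. In that case $m>8\ell^2$ by (\ref{reg}), and
$\eta\ge m-2\ell+2$ gives
\begin{equation}\label{sep}
M\le\frac{n-m}{\ell-1}+1<\frac n{\ell-1}-\ell<a_{\ell-1}.
\end{equation}

(ii) By the definition and (\ref{WM}), $\Xi_i$ is the function $W_i$ of the
pair $(M,\eta_\ell(M))$, with one exception. The exception is when
$M=m_L+1$ and $i$ equals $m_L$ or is attached to $m_L$. Then $\Xi_i$ is
$B_{m_L}$ or $X_L(i,\beta_\ell(m_L))$. Since $\beta_\ell(m_L)\ge m-\ell$ by
the minimality of $M$, these functions lie in $\cV_L([m-\ell,M])$. $\Box$

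\medskip
A pivot need not be unipotent, but it is proportional to a unipotent
function modulo the higher pivots.

\begin{lemma}\label{test}
For each $m\in[j_0,n]$ there is $\lambda^{(m)}\vdash n$ such that
$R_{\lambda^{(m)}}$ is a linear combination of $\Xi_m,\ldots,\Xi_n$ with a
nonzero coefficient at $\Xi_m$.
\end{lemma}
{\it Proof.} We may assume $\Xi_m\ne B_m$. Then $s=s_m\ge3$ and Lemma
\ref{span} applies. In both of its cases $M$ is now the least integer with
$\beta_{s-1}(M)\le m-s$, that is,
$$(s-1)(M-1)+m\le n<(s-1)M+m .$$
Together with $n>sm$, this gives $M>m$ and $M+(s-1)m\le n$. So there is
$\lambda\vdash n$ with $s$ rows, $\lambda_1=M$ and $\lambda_s=m$. The
function $R_\lambda$ lies in $\cV_s([m-s+1,M])$. Hence it is a combination
of $\Xi_m,\ldots,\Xi_M$, and $\Xi_M$ occurs in it.

Suppose that $\Xi_m$ does not occur. The function $R_\lambda/E_s$ has its
lowest pole at $q^{m-s+1}$. A function $\Xi_i/E_s$ with $m<i\le M$ can have
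a pole there only if $m-s+1=\beta_{s-1}(M-1)$. But in that case exactly one
of these functions, namely $\Xi_M/E_s$, has a pole below $q^{m-s+1}$. This
pole cannot cancel, a contradiction. $\Box$

\begin{lemma}\label{psi}
For $j_0\le j\le m\le n$ we have $\psi_{n-j}(\Xi_m)\ge0$, with strict
inequality for $m=j$.
\end{lemma}
{\it Proof.} It suffices to consider $X_s(m,y)=S_Y$ with $s=s_m$, so that
$z(Y)<\min Y$. After cancellation,
$S_YP_{[1,j-1]}=Q/P_{Y\cap[j,n]}$, where $Q$ is monic and all its roots are
real and lie to the left of the poles. The sum of the residues is the
divided difference of $Q$ at the poles. It is nonnegative, because all
derivatives of $Q$ are nonnegative to the right of its roots. For $m=j$ it
equals $Q(q^j)>0$. Apply Proposition \ref{dual}. $\Box$

\medskip
{\large Example.} For $n=7$ the only pivot different from $B_m$ is
$\Xi_2=X_3(2,-1)$, and $\lambda^{(2)}=(3,2,2)$. For $n\le22$, the number of
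levels $m\ge j_0$ with $\Xi_m\ne B_m$ is one for $n=7,10,13,\ldots,20$, two
for $n=21$, three for $n=22$, and zero otherwise. These are exactly the
numbers of characters $\tau_k$ without an eigendiagram found by computer in
\cite{GK}, Section 7.

\vskip0.5cm
{\bf 6 Characters $f_j$.}
For $j\in[j_0,n]$ let $f_j\in D_n$ be the functional
\begin{equation}\label{fj}
f_j(F)=\sum_{i=j}^n\phi_i\mathop{\rm Res}_{u=q^i}F,\qquad
f_j(\Xi_j)=1,\quad f_j(\Xi_m)=0\ \ (m>j).
\end{equation}
The equations are triangular. They determine $\phi_j>0$, then $\phi_{j+1}$,
and so on. We use the same formula for rational functions having additional
poles below $q^j$. Our aim is to show that $f_j$ is a character. One case
of the proof needs the following estimate.

\begin{lemma}\label{est}
Let $L\ge6$, $8L^2<j\le m$ and $Lm\le n$. Suppose that $f=f_j$ is
nonnegative on the unipotent functions of level at most $m$. Put
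$$\gamma_k=f(R_{(m^k)}),\qquad
\chi_k(x)=-f\Bigl(\frac{R_{(m^k)}}{u-x}\Bigr),\qquad
\delta=q^{L^2+L+3-j}.$$
Then $\gamma_k\ge0$ for $k\le L$, and for $0<x\le q^{L^2}$
$$\bigl|(q^{m-L+1}-x)\chi_L(x)-\gamma_{L-1}+\gamma_L\bigr|
\le\delta\gamma_{L-1}.$$
\end{lemma}
{\it Proof.} Let $\gamma_k(i)=f(R_{(i^k)})$ for $i\le m$, $k\le L$. These
numbers are nonnegative by Theorem \ref{uni}, and they vanish if $i<j$ or
$k=0$. Moving the zero $q^{i-k}$ in (\ref{R}) to $q^i$ or to $q^{-k}$ gives
$$\gamma_k(i)=\pi_k\gamma_k(i-1)+(1-\pi_k)\gamma_{k+1}(i),\qquad
\pi_k=\frac{q^i-1}{q^{i+k}-1}.$$
For $1\le k\le L-2$ we deduce
$\gamma_k(i)\le\pi_k\gamma_k(i-1)+\gamma_{k+1}(i)$ and
$\pi_{k+1}\gamma_{k+1}(i-1)\le\gamma_{k+1}(i)$. By induction on $i$,
$$\gamma_k(i)\le\gamma_{k+1}(i)\sum_{r=j}^i
\frac{q^{i+k+1}-1}{q^{r+k+1}-1}.$$
Hence $\gamma_k\le3q^{m-j}\gamma_{k+1}$ for $0\le k\le L-2$.

Divide the identity
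$(u-q^{m-k+1})R_{(m^k)}=(u-q^{1-k})R_{(m^{k-1})}$ by $u-x$ and apply $f$:
\begin{equation}\label{chi}
(q^{m-k+1}-x)\chi_k=\gamma_{k-1}-\gamma_k-(x-q^{1-k})\chi_{k-1},
\qquad\chi_0=0 .
\end{equation}
We claim that $|\chi_k|\le q^{L+3-j}\gamma_k$ for $k\le L-1$. If this holds
for $k-1$, the last term of (\ref{chi}) is at most $\delta\gamma_{k-1}$ in
absolute value. Then
$q^{m-L}|\chi_k|\le2\gamma_{k-1}+\gamma_k\le7q^{m-j}\gamma_k$, which proves
the claim. Now take $k=L$ in (\ref{chi}). $\Box$

\begin{proposition}\label{pos}
For $j_0\le j\le n$ the functional $f_j$ belongs to $D_n^+$.
\end{proposition}
{\it Proof.} Let $f=f_j$. As $f(1)=0$, by Theorem \ref{uni} it is enough to
consider unipotent functions. Suppose $f$ is negative on one of them. Let
$N$ be the least level where this happens, and let $\lambda\vdash n$
minimize $f(R_\lambda)$ subject to $\lambda_1=N$.

On $\cR_j$ the functional $f$ is a positive multiple of the residue at
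$q^j$. Unipotent functions, members of the sets $\cT(s,\eta)$, and the
$W_m$ with $m<n/L$ all have a positive residue at their highest pole. So
$f$ is nonnegative on those of level at most $j$. In particular $N>j$.

Call $\cT$ {\it harmless} if $f$ is nonnegative on its non-unipotent
members. By the choice of $\lambda$,
\begin{equation}\label{max}
R_\lambda\mbox{ has no proper $\cT$-expansion with $\cT$ harmless.}
\end{equation}

{\it Step 1. Two harmless sets.} If $(j+1)s\ge n$, then $\cT(s,\infty)$ is
harmless. Indeed, a member of level $m$ has $sm\le n$, so for $m>j$ we get
$sm=n$ and the member is unipotent.

Next let $\ell\ge3$ be odd, $(j+1)\ell<n$ and $m'=\max(j+1,m_L^*)$. Then
$s_{m'}=\ell$. This is clear if $m'=j+1$. Otherwise $j<n/L$, and for
$\ell\ge5$ it was noted in Section 5. For $\ell=3$ the inequalities
$\lceil n/4\rceil\ge j+2$ and $j\ge j_0$ force $n\ge10$, whence
$3\lceil n/4\rceil<n$.

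We claim that $\cT(\ell,\eta_\ell(m'))$ is harmless. Its members of level
$m\ge m'$ lie in the space of Lemma \ref{span}(i) for $m'$, so $f$ vanishes
on them. A member $X_\ell(m,y)$ with $j<m<m'$ has either $m\le n/L$ or
$m=m_L<m_L^*$. In both cases $y\le\beta_\ell(m)$, so it is unipotent.

{\it Step 2. The diagram $\lambda$ is almost rectangular.} Otherwise it has
$s\ge3$ rows. By (\ref{max}), Step 1 and Lemma \ref{exp}(iii), we have
$(j+1)s<n$ and $s$ is even. Write $s=L=\ell+1$, so that $m'=m_L^*$. Lemma
\ref{exp}(ii) now forces $\lambda_L-\ell>\eta_\ell(m_L^*)$. Thus
$a_L\le\lambda_L<n/L$, which excludes $L=4$. So $m''=\max(j+1,a_L)$ is a
level of type (b).

If $m''$ is attached to $m_L^*$, apply Lemma \ref{mix} to the pair
$(m_L^*,\eta_\ell(m_L^*))$. By Lemma \ref{span}(ii), $f(W_m)=0$ for
$m''\le m<m_L^*$. So the set in Lemma \ref{mix} is harmless, contradicting
(\ref{max}).

If $m''$ is attached to $m_L<m_L^*$, then
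$m''\ge\beta_\ell(m_L)+L>a_L$, so $m''=j+1$. The members of
$\cT(L,\beta_\ell(m_L))$ of level $m>j$ are then the pivots $\Xi_m$ with
$j<m<m_L$. This set is harmless, and Lemma \ref{exp}(iii) contradicts
(\ref{max}).

{\it Step 3. The level $N$ is of type {\rm(b)}.} We now have
$R_\lambda=B_N$, and $B_N\ne\Xi_N$ since $f(\Xi_N)=0$. If $N$ is of type
(a), then $N\ge m'$ and $\beta_\ell(N)<\eta_\ell(m')\le N-\ell$. Lemma
\ref{exp}(ii) again contradicts (\ref{max}).

So $s_N=L\ge6$, $N$ is attached to some $M$, and $j>8L^2$ by (\ref{reg}).
Put
$$\eta=\eta_\ell(M),\qquad p=\eta-\beta_\ell(M),\qquad b=n-LN,\qquad
\kappa=\kappa_{[N-\ell,N]}(x_0).$$
Then $1\le b<L^2$, $\eta>8L^2-2L$, and
$$B_N=X_L(N,b-L),\qquad
\Xi_N=\kappa X_L(N,\eta)+(1-\kappa)X_L(N,-\ell).$$
We have $p\le L-2$. For $M=m_L+1$ this follows from
$\eta<\beta_\ell(m_L)=\beta_\ell(M)+\ell$. For $M=m_L$ it follows from
$\eta\le M-1-L$ and $\beta_\ell(M)\ge M-2\ell$.

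If $p=0$, then $\kappa=1$. If $p>0$, the vanishing of (\ref{H}) at $M$ and
the inequality $\ell+\beta_\ell(M)\ge p$ give
$\Lambda(x_0)/\Lambda(x_1)\ge t^p\prod_{y=M-\ell+1}^M(1-x_1t^y)$.
Therefore
$$\frac\kappa{1-\kappa}\ge t^p\prod_{y=N-\ell}^N(1-x_0t^y)
\ge t^{L-2}\prod_{i\ge1}(1-2^{-i})\ge1.15\,t^L,$$
because the infinite product exceeds $0.288$ and $q\ge2$. As $t^L\le1/64$,
in all cases
\begin{equation}\label{kappa}
\kappa\ge1.1\,t^L .
\end{equation}
In the remaining steps we show that $f(B_N)\ge0$, a contradiction.

{\it Step 4. The case $N=j+1$.} Write $\Xi_N=R_{(N^L)}\Phi$ and
$B_N=R_{(N^L)}\Psi$. The residue of $R_{(N^L)}$ at $q^j$ is negative. So
$f(\Xi_N)=c\,\Phi(q^N)-c'\Phi(q^j)$ with $c'>0$, and $f(B_N)$ is the same
expression in $\Psi$. Since $f(\Xi_N)=0$, it is enough to show that
$$\Psi(q^j)/\Psi(q^N)\le\Phi(q^j)/\Phi(q^N).$$
We have $\Phi(u)=1+(1-t^b)\int x(u-x)^{-1}d\kappa_{[N-\ell,N]}(x)$. Put
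$g=\Phi(q^N)-1\le1$. Then $\Phi(q^j)\ge1+2g$, so the right side is at least
$$1+g/2\ge1+\tfrac12(1-t^b)\kappa q^{\eta-N}.$$
The left side is at most $1+2(1-t^b)q^{b-L-j}$. The inequality follows from
(\ref{kappa}) and $\eta\ge b+3$.

{\it Step 5. The case $N\ge j+2$.} Put $A=X_L(N,N-L)$. Comparing sums of
roots as in (\ref{step}), we get for $-\ell\le y<N-L$
\begin{equation}\label{w}
X_L(N,y)=(1-w_y)A+w_yX_L(N-1,y),\qquad
w_y=\frac{(1-t^b)(q^{N-L}-q^y)}{(1-t^{b+L})(q^N-q^y)}.
\end{equation}
Let $\Theta(y)=f(X_L(N-1,y))$. For $y\le b=\beta_L(N-1)$ this is a value on
a unipotent function of level $N-1$, so $\Theta(y)\ge0$. If $N>a_L$, then
Lemma \ref{span}(ii) for the level $N-1>j$ gives $f(A)=0$, and (\ref{w})
gives $f(B_N)\ge0$.

Let $N=a_L$. Then $M=m_L^*$, $\eta=N-L$ and $\Xi_{N-1}=B_{N-1}$, so that
$\Theta(b)=0$. Apply Lemma \ref{est} with $m=N-1$, and put $h=q^{N-L}$. In
the notation of the lemma,
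$$\Theta(y)=\gamma_L-(1-t^{b+L})\,q^y\chi_L(q^y).$$
From $\Theta(b)=0$ we get
$\gamma_L\le q^b\chi_L(q^b)\le4q^b\gamma_{L-1}/h\le\delta\gamma_{L-1}$.
Since also $q^b/h\le\delta$, the lemma gives
$$|h\chi_L(q^y)-\gamma_{L-1}|\le4\delta\gamma_{L-1}
\le\varepsilon\gamma_{L-1}\qquad(y\le b),\qquad\varepsilon=t^{2L}.$$
Put $C=(1-t^{b+L})q^b\gamma_{L-1}/h\ge0$. Subtracting $\Theta(b)=0$ from
$\Theta(y)$, we obtain
$$\Theta(b-L)\ge C(1-t^L-2\varepsilon),\qquad
\Theta(-\ell)\le C(1+\varepsilon).$$
Let $w=(1-\kappa)w_{-\ell}$. By (\ref{w}), the equation $f(\Xi_N)=0$ reads
$(1-w)f(A)=-w\,\Theta(-\ell)$. Moreover
$w_{b-L}\ge(1-\varepsilon)w_{-\ell}\ge w$. Hence, by (\ref{w}) and
(\ref{kappa}),
\begin{align*}
f(B_N)&\ge w_{b-L}\Theta(b-L)-w\,\Theta(-\ell)\\
&\ge Cw_{-\ell}\bigl[(1-\varepsilon)(1-t^L-2\varepsilon)
-(1-1.1\,t^L)(1+\varepsilon)\bigr]\\
&\ge Cw_{-\ell}\,(0.1\,t^L-4\varepsilon)\ge0 .\qquad\Box
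\end{align*}

\vskip0.5cm
{\bf 7 Characters $\tau_k$.}
We can now run the elimination algorithm.

\begin{theorem}\label{main}
Let $k\le\max(5n/6,\ n-2n^{2/3})$ and $j=n-k$. Then the character $\tau_k$
is extreme, and
$$\tau_k=\psi_k(\Xi_j)\,f_j,$$
where $f_j$ is given by the triangular system {\rm(\ref{fj})}.
\end{theorem}
{\it Proof.} The hypothesis means that $j\ge j_0$. The functional $\psi_k$
vanishes on $\cR_{j-1}$, so
$$\psi_k=\sum_{m=j}^nc_mf_m,\qquad c_m=\psi_k(\Xi_m).$$
By Lemma \ref{psi}, all $c_m\ge0$ and $c_j>0$. By Lemma \ref{test} and
Proposition \ref{pos},
\begin{equation}\label{tri}
f_m(R_{\lambda^{(m)}})>0,\qquad f_i(R_{\lambda^{(m)}})=0\quad(j_0\le i<m).
\end{equation}
Assume inductively that $\tau_{n-m}$ is a positive multiple of $f_m$ for
$m>j$. The algorithm then subtracts multiples of
$f_n,f_{n-1},\ldots,f_{j+1}$ in this order. Suppose it has reached
$\sum_{i=j}^mc_if_i$. Subtracting $c_mf_m$ leaves a character, by
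Proposition \ref{pos}. Subtracting more makes the value on
$R_{\lambda^{(m)}}$ negative, by (\ref{tri}). So exactly $c_mf_m$ is
subtracted, and finally $\tau_k=c_jf_j$.

Now let $f$ and $f_j-f$ both belong to $D_n^+$. Then $f$ vanishes on every
$R_\lambda$ on which $f_j$ vanishes. These include the $R_\lambda$ with
$\lambda_1<j$, which span $\cR_{j-1}$. They also include the
$R_{\lambda^{(m)}}$ with $m>j$, which span the same space as
$\Xi_{j+1},\ldots,\Xi_n$. Hence $f$ is a multiple of $f_j$. $\Box$

\medskip
In \cite{GK} the characters $\tau_0,\ldots,\tau_k$ were shown to generate a
face of $D_n^+$ for $k\le n/2$. This also extends.

\begin{corollary}
For $n\ge6$ and $k\le2n/3+1$, the face of $D_n^+$ cut out by the linear
span of $\psi_0,\ldots,\psi_k$ is the simplicial cone generated by
$\tau_0,\ldots,\tau_k$.
\end{corollary}
{\it Proof.} Let $j=n-k\ge j_0$. An element of the face is
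$f=\sum_{m\ge j}f(\Xi_m)f_m$. For $m>j$ we have $m\ge n/3$, so $\Xi_m=B_m$.
Also $f(\Xi_j)$ is a positive multiple of $f(B_j)$. So all coefficients are
nonnegative. $\Box$

\medskip
{\large Remark.} We have neither proved nor disproved that $\tau_k$ is
extreme for every $k\le n$. The exponent $2/3$ is the limit of the present
list of pivots: inequality (\ref{sep}), which separates the levels of type
(b) from those needed at the next stage, can fail once $\ell^3$ is of order
$n$.

\vskip0.5cm
{\bf 8 The number of extreme characters.}
The algorithm yields $n+1$ characters. The full list of extremes is much
longer.

\begin{theorem}\label{count}
Let $\nu_n$ be the number of extreme rays of $D_n^+$. For $n\ge240$ and
$w=\lfloor n/120\rfloor-1$,
$$\binom{2w-2}{w-1}\le\nu_n\le2^n(n+1)^{2n(1+\ln n)}.$$
In particular $\log\nu_n=n^{1+o(1)}$, uniformly in $q$.
\end{theorem}
{\it Proof. Upper bound.} Let $\lambda\vdash n$ have $s\ge3$ rows and
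$2\lambda_{s-1}\le\lambda_1$. Let $i\ge2$ be the first index with
$\lambda_i=\lambda_{s-1}$. Apply (\ref{step}) to
$Y=Y_s(\lambda)\cup\{\lambda_s-s\}$ and $y=\lambda_i-i+1$. Then
$S_Y=R_\lambda$, $z(Y')\in Y'$ and
$z(Y'')\le\lambda_s+\lambda_{s-1}-\lambda_1-s\le-s$. So $R_\lambda$ lies
strictly between two unipotent functions. It follows that a vertex of level
at least $m$ of the convex hull of the unipotent functions comes from a
diagram with at most $2n/m+1$ rows. There are at most $(n+1)^{2n/m}$ such
diagrams.

By Theorem \ref{uni}, an extreme ray is determined by $n$ linearly
independent functions which it annihilates, chosen among these vertices and
the constant $1$. When they are ordered by level, the $i$th has level at
least $i-1$. Hence $\nu_n\le2^n\prod_{m=1}^{n-1}(n+1)^{2n/m}$.

{\it Lower bound.} We map $D_n^+$ linearly onto a cone with many extreme
rays. Consider the basis of $\cR_n$ which consists of $1$, the $B_m$ with
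$m\ge n/3$, and the $X_{s_m}(m,m-s_m)$ with $m<n/3$. It contains all
non-unipotent members of the sets $\cT(s,\infty)$, $s\ge3$. By Lemma
\ref{exp}(ii) and (iii), a unipotent function outside the basis is not a
vertex of the convex hull of the basis and the unipotent functions. So
every unipotent function has nonnegative coordinates in this basis.

Put $c=(n-3)/3$, $M=\lceil c\rceil+5w$ and $I=[\beta_2(M),M]$. Then
$n/4<\min I\le c-6w$. The basis elements of levels
$\beta_2(M)+3,\ldots,M$ lie in $\cV_3(I)$, and span it by a dimension
count. Therefore any functional on $\cV_3(I)$ which is nonnegative on the
unipotent functions of $\cV_3(I)$ extends to an element of $D_n^+$: give it
large positive values on the other basis elements.

A unipotent $R_\lambda\in\cV_3(I)$ has at most three poles, since
$\min I>n/4$, and it vanishes at $1,t,t^2$. So $\lambda$ has three rows.
These functions correspond to the {\it triples} $y_1>y_2>y_3$ in $I$ with
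sum $3c$. Every functional on $\cV_3(I)$ has the form
$F\mapsto\sum_{y\in I}g(y)\mathop{\rm Res}_{q^y}(F/E_3)$. Its value on a
triple is the divided difference of $g$ at the nodes $q^{y_i}$, in which
$g(y_1)$ and $g(y_3)$ have positive coefficients.

Define subsets of $I$ by
$$I_0:\ |y-c|\le2w,\qquad I_+:\ 4w<y-c\le5w,\qquad I_-:\ 5w<c-y\le6w,$$
and let $J$ be their union. A triple in $J$ either lies in $I_0$ or meets
all three sets. Let $\mathcal U\subset\cV_3(J)$ be the span of these
triples, and $\Gamma$ the pointed cone of functionals on $\mathcal U$ which
are nonnegative on them.

We claim that restriction maps $D_n^+$ onto $\Gamma$. Represent an element
of $\Gamma$ by a function $g$ on $J$, and put $g(y)=K^{|y-c|}$ on
$I\setminus J$. In any triple the middle point is strictly the closest to
$c$, and if both ends lie in $J$, then the middle point lies in $I_0$. So a
triple not contained in $J$ has an end outside $J$, and its value is
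positive for large $K$. This proves the claim. Hence $\nu_n$ is at least
the number of extreme rays of $\Gamma$.

Take $g=0$ on $I_0$, $g>0$ on $I_+$ and $g<0$ on $I_-$. For $y\in I_+$,
$y'\in I_-$ and $v=3c-y-y'$, the inequality for the triple $(y,v,y')$ is
\begin{equation}\label{stair}
\log g(y)-\log|g(y')|\ge k(y,y'),\qquad
k(y,y')=\log\frac{q^y-q^v}{q^v-q^{y'}}.
\end{equation}
With $\varphi(a)=\log(1-t^a)$ we have
$\partial_y\partial_{y'}k=2\varphi''(y-v)-2\varphi''(v-y')$. This is
negative, because $\varphi''$ increases and $v>c$. Order each of the
$w$-element sets $I_\pm$ by distance from $c$. Then $k$ has positive mixed
differences on the grid $I_+\times I_-$.

We now use the staircase construction, familiar from the triangulation of a
product of two simplices (\cite{GKZ}, Chapter 7). For each of the
$\binom{2w-2}{w-1}$ monotone lattice paths from the first point of the grid
to the last, there is a $g$ for which (\ref{stair}) is an equality along
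the path. At a point off the path, the difference of the two sides of
(\ref{stair}) is the sum of the mixed differences of $k$ over the squares
between this point and the path, so it is positive. Thus different paths
give different rays of $\Gamma$.

It remains to see that these rays are extreme. Each $y\in I_0$ with
$|y-c|>2$ forms a triple with two points closer to $c$, which we choose to
differ by $1$ or $2$. The set $|y-c|\le2$ has either five points and two
triples, or four points and one triple. So $I_0$ carries $|I_0|-3$ linearly
independent triples. The $2w-1$ triples of a path are independent of them,
since each brings a new pole. As $\dim\mathcal U\le|I_0|+2w-3$, the triples
on which $g$ vanishes span a hyperplane of $\mathcal U$. $\Box$

\end{document}
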